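\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vv}{\mathbf v}
\newcommand{\ve}{\mathbf e}
\newcommand{\vF}{\mathbf F}
\newcommand{\vG}{\mathbf G}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BMO}{\mathrm{BMO}}
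\DeclareMathOperator{\dist}{dist}

\title[Two-weight and dimension-free off-diagonal bounds]{Two-weight and dimension-free bounds for off-diagonal operators in matrix-weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $L^p\to L^q$ boundedness, $p<q$, of the fractional integral and its generalized commutators for two arbitrary matrix weights. We do so by showing that the norm of any bounded operator from $L^p$ to $L^q$ is controlled by its off-support parts. We deduce sharp one-weight estimates for iterated commutators, both for operator-valued weights and for rough operators. We also prove weighted estimates for cocanceling vector fields, which give the sharp matrix-weighted fractional Sobolev inequality, including the case $p=1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines when the fractional integral and its commutators are bounded between two matrix-weighted Lebesgue spaces with exponents $p<q$. We begin with the earlier work. For $0<\alpha<n$, let
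\[ I_\alpha f(x)\coloneqq\int_\rn\frac{f(y)}{|x-y|^{n-\alpha}}\,dy. \]
Write $\langle f\rangle_Q$ for the average of $f$ on a cube $Q$. When $\frac1p-\frac1q=\frac\alpha n$, Muckenhoupt and Wheeden~\cite{MW} proved that $\|wI_\alpha f\|_q\lesssim\|wf\|_p$ exactly when
\[ [w]_{A_{p,q}}\coloneqq\sup_Q\langle w^q\rangle_Q^{1/q}\langle w^{-p'}\rangle_Q^{1/p'}<\infty. \]
Lacey, Moen, P\'erez and Torres~\cite{LMPT} showed that the best power of $[w]_{A_{p,q}}$ is $(1-\frac\alpha n)\max\{p',q\}$. Each commutation with a BMO function adds $\max\{p',q\}$; see~\cite{AMR,BMMST}. For two unrelated scalar weights, Sawyer~\cite{Saw} found a testing criterion. When $p<q$, his work and the weak-type theorem of Gabidzashvili and Kokilashvili~\cite{GK} give a characterization by two explicit integral conditions.

\medskip

For a $d\times d$ matrix weight $W$ we write $\|\vf\|_{L^p(W)}=\|W\vf\|_p$, and the corresponding characteristic is
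\[ [W]_{\A_{p,q}}\coloneqq\sup_Q\bigg(\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q|W(x)W^{-1}(y)|_\op^{p'}\,dy\Big)^{\frac q{p'}}dx\bigg)^{\frac1q}. \]
Isralowitz and Moen~\cite{IM} proved that $W\in\A_{p,q}$ suffices for $I_\alpha$. Cruz-Uribe, Laukkarinen and Moen~\cite{CLM} developed convex body domination for fractional operators. For the iterated commutators $C_b^0(T)=T$, $C_b^k(T)=[b,C_b^{k-1}(T)]$ with $T=I_\alpha$, they obtained the exponent
\begin{equation}\label{eq:CLM}
k\max\{p',q\}+\min\{(1-\tfrac\alpha n)p'+q,\ p'+(1-\tfrac\alpha n)q\}-1.
\end{equation}
They also treated rough operators and fractional Sobolev inequalities, and extended the sufficient two-weight bump conditions of Cardenas and Isralowitz~\cite{CI}.

Yang, Yuan and Zhang~\cite{YYZ} then proved that the sharp scalar exponents hold for $I_\alpha$ itself and for the first-order Sobolev inequality, including $p=1$. Theirs is the closest work to ours. It concerns a single weight, and its constants depend on $d$. The diagonal case behaves differently: the scalar exponent fails for the Hilbert transform~\cite{DPTV}, and the $\A_2$ condition is no longer sufficient when $d=\infty$ \cite{GPTV}; see also~\cite{HLYY}.

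\subsection*{Main results}
Our first result solves the two-weight problem for $p<q$. Following~\cite{Hyt,CLM}, given matrix functions $A_i,B_i$, $1\le i\le m$, consider the generalized commutator
\[ [I_\alpha,(\mathbf A,\mathbf B)]\vf\coloneqq\sum_{i=1}^mA_iI_\alpha(B_i\vf). \]
This includes $I_\alpha$ and its iterated and multi-symbol commutators. For matrix weights $V,W$ and a cube $Q$ with center $c_Q$, put
\begin{equation}\label{eq:Phi}
\Phi(x,y)\coloneqq V(x)\sum_{i=1}^mA_i(x)B_i(y)W^{-1}(y),\qquad
\omega_Q(x)\coloneqq(\ell(Q)+|x-c_Q|)^{\alpha-n}.
\end{equation}

\begin{theorem}\label{thm:two}
Let $0<\alpha<n$, $1<p<q<\infty$ and $d<\infty$. For arbitrary matrix weights $V,W$ and arbitrary matrix functions $A_i,B_i$,
\begin{multline*}
\|[I_\alpha,(\mathbf A,\mathbf B)]\|_{L^p(W)\to L^q(V)}
\approx\sup_Q\bigg(\int_\rn\Big(\int_Q|\Phi(x,y)|_\op^{p'}\,dy\Big)^{\frac q{p'}}\omega_Q(x)^q\,dx\bigg)^{\frac1q}\\
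+\sup_Q\bigg(\int_Q\Big(\int_\rn|\Phi(x,y)|_\op^{p'}\,\omega_Q(y)^{p'}\,dy\Big)^{\frac q{p'}}dx\bigg)^{\frac1q}.
\end{multline*}
The constants depend only on $n,\alpha,p,q,d,m$.
\end{theorem}

No Muckenhoupt, doubling or bump condition is assumed, and $\alpha$ need not be related to $p$ and $q$. Theorem~\ref{thm:general} is a version whose constants do not depend on $d$ or $m$. The statement is false for $p=q$ (Remark~\ref{rem:diag}), and we do not obtain a characterization for $q\le p$.

\medskip

We next turn to one weight. We allow $d=\infty$, meaning that $W(x)$ is an operator on $\ell^2$. The right characteristic is then the norm of the averaging operators,
\[ \{W\}_{p,q}\coloneqq\sup_Q\,|Q|^{-\frac1{p'}-\frac1q}\sup_{\|\vf\|_p\le1}\Big\|W\int_QW^{-1}\vf\,dy\Big\|_{L^q(Q)}. \]
We always have $\{W\}_{p,q}\le[W]_{\A_{p,q}}$, and $[W]_{\A_{p,q}}\le d^2\{W\}_{p,q}$ by Lemma~\ref{lem:rank}.

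\begin{theorem}\label{thm:one}
Let $1<p<q<\infty$, $\frac\alpha n=\frac1p-\frac1q$ and $1\le d\le\infty$. Then $I_\alpha:L^p(W)\to L^q(W)$ is bounded if and only if $\{W\}_{p,q}<\infty$. In that case, for $k\ge0$ and $b\in\BMO$,
\[ \|C_b^k(I_\alpha)\|_{L^p(W)\to L^q(W)}\le C(n,p,q,k)\,\|b\|_{\BMO}^k\,\{W\}_{p,q}^{(k+1-\frac\alpha n)\max\{p',q\}}. \]
The exponent is optimal.
\end{theorem}

The exponent is strictly smaller than \eqref{eq:CLM}. For $d<\infty$, with a constant depending on $d$, the case $k=0$ is the theorem of~\cite{YYZ}, and the case $k\ge1$ can be derived from it by conjugation. What is new is that the constant does not depend on $d$, even with the smaller characteristic.

Our method also applies to operators with no pointwise kernel bound.

\begin{theorem}\label{thm:rough}
Let $1\le r<p<q<s\le\infty$, and put $\frac\alpha n=\frac1p-\frac1q$, $\frac1t=\frac1r-\frac1p$ and $\frac1u=\frac1q-\frac1s$. Let $T:L^p(\rn)\to L^q(\rn)$ be a bounded linear operator such that
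\begin{equation}\label{eq:off}
\|\one_ET(\one_Ff)\|_s\le\dist(E,F)^{\alpha-\frac nr+\frac ns}\|f\|_r
\end{equation}
for $f\in L^\infty_c$ and all bounded measurable sets $E,F$ at positive distance. If $d<\infty$, $W\in\A_{t',u}$, $k\ge0$ and $b\in\BMO$, then
\[ \|C_b^k(T)\|_{L^p(W)\to L^q(W)}\le C(n,p,q,r,s,k)\,d\,\|b\|_{\BMO}^k\,\{W\}_{t',u}^{\beta}, \]
where $\beta=1+\max\{\frac tq,\frac u{p'}\}+k\max\{t,u\}$. For every choice of the parameters, $\beta$ is optimal for this class of operators.
\end{theorem}

This covers every operator in~\cite[Theorem~4.9]{CLM} with $\alpha>0$, under a weaker condition on the weight and with a smaller exponent; see Remark~\ref{rem:compare}.

\medskip

Our last results concern Sobolev inequalities. Let $D^1\vf$ be the derivative matrix of $\vf$, and for $0<\alpha<1$ let $D^\alpha\vf=D^1I_{1-\alpha}\vf$ be its fractional gradient.

\begin{theorem}\label{thm:sob}
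Let $n\ge2$, $0<\alpha\le1$, $1\le p<\frac n\alpha$, $\frac1q=\frac1p-\frac\alpha n$ and $1\le d\le\infty$. If $\{W\}_{p,q}<\infty$, then for smooth compactly supported $\vf$,
\[ \|W\vf\|_q\le C(n,\alpha,p)\,\{W\}_{p,q}^{(1-\frac\alpha n)q}\,\|WD^\alpha\vf\|_p. \]
The exponent is optimal.
\end{theorem}

The case $\alpha=1$, with a constant depending on $d$, is in~\cite{YYZ}. For $\alpha<1$ the theorem improves~\cite[Theorem~5.2]{CLM} and adds the endpoint $p=1$. When $p'>q$, its exponent is smaller than the sharp one for $I_\alpha$. We deduce it from Theorem~\ref{thm:cocancel}, a two-weight estimate for all cocanceling vector fields.

\subsection*{Organization}
Section~\ref{section:prelim} collects the facts we need about kernels and weights. Section~\ref{section:local} contains the localization theorem that takes the place of convex body domination. In Section~\ref{section:comm} we prove Theorem~\ref{thm:two}, then Theorems~\ref{thm:one} and~\ref{thm:rough} and their sharpness. Section~\ref{section:sobolev} treats cocanceling fields and Theorem~\ref{thm:sob}.

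\section{Preliminaries}\label{section:prelim}

Functions take values in $\C^d$, $1\le d\le\infty$, where $\C^\infty=\ell^2$. A matrix function takes values in the bounded operators on $\C^d$ and has measurable entries. A matrix weight is a matrix function that is positive and boundedly invertible almost everywhere; no integrability is assumed. Cubes are half-open and parallel to the axes. Implicit constants never depend on the weights, and they depend on $d$ only when we say so.

For $1\le p<q<\infty$ we write
\[ \theta\coloneqq\frac1{p'}+\frac1q<1,\qquad\gamma\coloneqq\frac1p+\frac1{q'}>1. \]
The weighted arithmetic-geometric mean inequality gives, for $a,b\ge0$,
\begin{equation}\label{eq:amgm}
a^{1/p}b^{1/q'}\le\Big(\frac1\gamma\Big(\frac ap+\frac b{q'}\Big)\Big)^\gamma.
\end{equation}

\subsection*{Kernels}
Each statement involves finitely many weights and symbols. Let $X_N$ be the set of points $|x|\le N$ at which all of these, and the inverses of the weights, have norm at most $N$. The sets $X_N$ exhaust $\rn$ up to a null set. Call a function \emph{admissible} if it is bounded and vanishes outside some $X_N$. Such functions are dense in $L^p$ for $p<\infty$.

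If a kernel $\Phi(x,y)$ is integrable on each $X_N\times X_N$, let
\[ \|\Phi\|_{p\to q}\coloneqq\sup\Big|\iint\langle\Phi(x,y)\vf(y),\vg(x)\rangle\,dy\,dx\Big|, \]
where the supremum is over admissible $\vf,\vg$ with $\|\vf\|_p,\|\vg\|_{q'}\le1$. All weighted operator norms are understood through admissible functions in this way. Thus the norm in Theorem~\ref{thm:two} is $\||x-y|^{\alpha-n}\Phi\|_{p\to q}$.

The first lemma is the Fourier series device of Janson~\cite{Jan}.

\begin{lemma}\label{lem:mult}
Let $Q$ be a cube and $E$ a measurable set. Let $\varphi$ be a scalar function on $E\times2Q$, measurable in $x$ and smooth in $y$, with
\[ |\partial_y^\beta\varphi(x,y)|\le a(x)\ell(Q)^{-|\beta|},\qquad|\beta|\le n+1. \]
Then on $E\times Q$,
\[ \varphi(x,y)=\sum_{\nu\in\Z^n}a_\nu(x)e_\nu(y),\qquad|e_\nu|=1,\quad|a_\nu|\le C_n(1+|\nu|)^{-n-1}a. \]
In particular, if $a$ is bounded, then
\[ \|\one_E(x)\varphi\Phi\one_Q(y)\|_{p\to q}\lesssim\|\one_E(x)a(x)\Phi\one_Q(y)\|_{p\to q}. \]
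\end{lemma}

\begin{proof}
Multiply $\varphi(x,\cdot)$ by a smooth cutoff that equals $1$ on $Q$ and is supported inside $2Q$. Expand in a Fourier series on $2Q$ and integrate by parts $n+1$ times. For the last assertion, absorb $e_\nu$ into $\vf$ and $a_\nu/a$ into $\vg$.
\end{proof}

Auerbach's lemma states that every finite-dimensional normed space has a basis of unit vectors whose dual basis also consists of unit vectors. As in~\cite{LL}, we use it in place of the John ellipsoid.

\begin{lemma}\label{lem:rank}
For every kernel, $\|\Phi\|_{p\to q}\le\big\||\Phi|_\op\big\|_{L^q_x(L^{p'}_y)}$. Suppose that $d<\infty$ and $\Phi(x,y)=U(x)Z(y)$, where $U$ is $d\times D$, $Z$ is $D\times d$, and both are bounded on each $X_N$. Then
\[ \big\||\Phi|_\op\big\|_{L^q_x(L^{p'}_y)}\le dD\,\|\Phi\|_{p\to q}. \]
\end{lemma}

\begin{proof}
The first claim is H\"older's inequality. For the second, by monotone convergence we may assume that $U$ and $Z$ vanish outside some $X_N$. Let $\mathcal K$ be the closure of $\{\int Z\vf:\|\vf\|_p\le1\}$. This is the unit ball of a norm on its span. Hence there are at most $D$ vectors $\vv_i\in\mathcal K$ such that every element of $\mathcal K$ equals $\sum c_i\vv_i$ with $|c_i|\le1$. For each standard basis vector $\ve_j$ of $\C^d$,
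\[ \|\Phi(x,\cdot)^*\ve_j\|_{p'}=\sup_{\vv\in\mathcal K}|\langle U(x)\vv,\ve_j\rangle|\le\sum_i|U(x)\vv_i|. \]
Now use $|\Phi|_\op\le\sum_j|\Phi^*\ve_j|$ and $\|U\vv_i\|_q\le\|\Phi\|_{p\to q}$.
\end{proof}

\subsection*{Matrix weights}
For weights $V,W$ and cubes $P,Q$, define
\begin{align*}
\N(P,Q)&\coloneqq\|\one_P(x)V(x)W^{-1}(y)\one_Q(y)\|_{p\to q}\\
&=\sup_{\|\vf\|_p\le1}\Big\|V\int_QW^{-1}\vf\,dy\Big\|_{L^q(P)}.
\end{align*}
In one-weight statements $V=W$, so that $\{W\}_{p,q}=\sup_Q|Q|^{-\theta}\N(Q,Q)$. Taking adjoints gives $\{W^{-1}\}_{q',p'}=\{W\}_{p,q}$ when $p>1$.

\begin{lemma}\label{lem:weights}
Let $1\le p<q<\infty$ and $K=\{W\}_{p,q}<\infty$.
\begin{enumerate}
\item For $\vv\ne0$, the weight $w=|W\vv|$ satisfies $1\le[w]_{A_{p,q}}\le K$.
\item Let $Q_0\subset Q_1\subset\cdots$ be cubes with $|Q_{j+1}|\ge2|Q_j|$, and let $1\le a\le\infty$. Then
\[ \big\|\big(|Q_j|^{-\theta}\N(Q_0,Q_j)\big)_j\big\|_{\ell^a}\lesssim K^{1+q/a}, \]
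and, if $p>1$,
\[ \big\|\big(|Q_j|^{-\theta}\N(Q_j,Q_0)\big)_j\big\|_{\ell^a}\lesssim K^{1+p'/a}. \]
\item If $p>1$, there is $c=c(n,p,q)>0$ such that $\{e^bW\}_{p,q}\le4K$ whenever $b$ is real and $\|b\|_{\BMO}\le cK^{-\max\{p',q\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h_1,h_2\ge0$ be admissible and supported in $Q$. Testing with $\vf=h_1W\vv$ and $\vg=h_2W\vv/w$ gives
\[ \int h_1\int h_2w\le K|Q|^\theta\|h_1w\|_p\|h_2\|_{q'}. \]
Hence $\|w\|_{L^q(Q)}\|w^{-1}\|_{L^{p'}(Q)}\le K|Q|^\theta$. The lower bound is H\"older's inequality.

(2) Let $E=Q_{j+1}\setminus Q_j$. By H\"older's inequality and (1),
\[ \tfrac12|Q_{j+1}|^\theta\le|E|^\theta\le\|w\|_{L^q(E)}\|w^{-1}\|_{L^{p'}(Q_{j+1})}\le K|Q_{j+1}|^\theta\frac{\|w\|_{L^q(E)}}{\|w\|_{L^q(Q_{j+1})}}. \]
Thus $\int_{Q_j}w^q\le(1-(2K)^{-q})\int_{Q_{j+1}}w^q$, uniformly in $\vv$. Iterate this and take $\vv=\int_{Q_j}W^{-1}\vf$ to get
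\[ \N(Q_0,Q_j)\le(1-(2K)^{-q})^{j/q}K|Q_j|^\theta. \]
Summing the geometric series gives the first estimate. The second is the first one applied to $W^{-1}$ and $(q',p')$.

(3) By (1), $[w^q]_{A_{1+q/p'}}\le K^q$. The sharp reverse H\"older inequality \cite[Theorem~2.3]{HP} therefore gives $\langle w^{q\rho}\rangle_Q^{1/\rho}\le2\langle w^q\rangle_Q$ for $\rho=1+(\tau_nK^q)^{-1}$, where $\tau_n$ depends only on $n$. Fix $Q$ and normalize $\langle b\rangle_Q=0$. Since $\rho'\lesssim K^q$, the John--Nirenberg inequality gives $\langle e^{q\rho'|b|}\rangle_Q\le2$ if $c$ is small. By H\"older's inequality,
\[ \|e^bW\vv\|_{L^q(Q)}\le4^{1/q}\|W\vv\|_{L^q(Q)}\qquad\text{for all }\vv. \]
In the same way, $\|e^{-b}W^{-1}\vv\|_{L^{p'}(Q)}\le4^{1/p'}\|W^{-1}\vv\|_{L^{p'}(Q)}$. Consider the kernel $e^{b(x)}W(x)W^{-1}(y)e^{-b(y)}$ on $Q\times Q$. The first inequality removes $e^{b(x)}$, and after taking adjoints the second removes $e^{-b(y)}$. The total cost is $4^\theta\le4$.
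\end{proof}

\section{Localization of off-diagonal operators}\label{section:local}

The next theorem needs no kernel, positivity or weights. Its proof combines the division of mass in the Christ--Kiselev lemma~\cite{CK} with the strict subadditivity used in concentration-compactness~\cite{Lions}. The inequality $\gamma>1$ also drives the chain-packing principle of~\cite{YYZ}.

\begin{theorem}\label{thm:local}
Let $1\le p<q<\infty$ and $1\le d\le\infty$. If $T:L^p(\rn,\C^d)\to L^q(\rn,\C^d)$ is a bounded linear operator, then
\[ \|T\|\le C(n,p,q)\sup_Q\big(\|\one_{(3Q)^c}T\one_Q\|+\|\one_QT\one_{(3Q)^c}\|\big). \]
\end{theorem}

\begin{proof}
Denote the supremum by $\mathcal C$. Fix $\vf,\vg$ with $\|\vf\|_p=\|\vg\|_{q'}=1$, and define the probability measure
\begin{equation}\label{eq:mu}
d\mu\coloneqq\frac1\gamma\Big(\frac{|\vf|^p}p+\frac{|\vg|^{q'}}{q'}\Big)dx.
\end{equation}
Write $B(E,F)=\int\langle T(\one_E\vf),\one_F\vg\rangle$ and $B(E)=B(E,E)$. By \eqref{eq:amgm},
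\begin{equation}\label{eq:BE}
|B(E)|\le\|T\|\,\mu(E)^\gamma.
\end{equation}

The function $\phi(\ell)=\sup\{\mu(Q):\ell(Q)=\ell\}$ is nondecreasing. It tends to $0$ as $\ell\to0$ and to $1$ as $\ell\to\infty$. Choose $\ell$ with $\phi(\ell)\le\frac12<\phi(2\ell)$. Subdividing a suitable cube of side $2\ell$, we find a cube $P$ of side $\ell/2$ with
\[ \mu(P)\ge c\coloneqq\tfrac12\,4^{-n},\qquad\mu(2P)\le\tfrac12. \]
Since $\gamma>1$, we can fix an integer $M\ge2$, depending only on $n,p,q$, such that
\[ \vartheta\coloneqq(1-c)^{\gamma-1}(1+2/M)<1. \]
Let $P_i=(1+i/M)P$. For some $0\le i<M$, the shell $S=P_{i+1}\setminus P_i$ has $\mu(S)\le1/M$. Put $I=P_i$ and $O=\rn\setminus P_{i+1}$. Then
\[ B(\rn)=B(I\cup S)+B(O\cup S)-B(S)+B(I,O)+B(O,I). \]
Each of $\mu(I\cup S)$, $\mu(O\cup S)$ and $\mu(S)$ is at most $1-c$, and their sum is at most $1+2/M$. By \eqref{eq:BE}, the first three terms contribute at most $\vartheta\|T\|$.

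For the last two terms, divide $I$ into $(4M)^n$ congruent cubes $Q$. Each has side at most $\ell(P)/(2M)$, so $O\subset(3Q)^c$. Hence $|B(I,O)|+|B(O,I)|\le(4M)^n\mathcal C$. Taking the supremum over $\vf$ and $\vg$ gives
\[ \|T\|\le\vartheta\|T\|+(4M)^n\mathcal C, \]
and $\|T\|$ is finite.
\end{proof}

\section{Bounds for generalized commutators}\label{section:comm}

\subsection*{Two-weight norm inequalities}
For a kernel $\Phi$ that is bounded on each $X_N\times X_N$, define
\[ \T\coloneqq\sup_Q\|\omega_Q(x)\Phi(x,y)\one_Q(y)\|_{p\to q},\qquad
\T^*\coloneqq\sup_Q\|\one_Q(x)\Phi(x,y)\omega_Q(y)\|_{p\to q}. \]

\begin{theorem}\label{thm:general}
Let $0<\alpha<n$, $1<p<q<\infty$ and $1\le d\le\infty$. Then
\[ \big\||x-y|^{\alpha-n}\Phi\big\|_{p\to q}\approx\T+\T^*, \]
with constants depending only on $n,\alpha,p,q$.
\end{theorem}

\begin{proof}
Write $\Phi_\alpha=|x-y|^{\alpha-n}\Phi$. Note that if $x\notin3Q$ and $y\in2Q$, then
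\begin{equation}\label{eq:far}
|x-y|\approx\ell(Q)+|x-c_Q|.
\end{equation}

We first prove the upper bound. Let $K_\varepsilon(z)=(\varepsilon^2+|z|^2)^{(\alpha-n)/2}$, and let $T$ be the operator with kernel
\[ \one_{X_N}(x)K_\varepsilon(x-y)\Phi(x,y)\one_{X_N}(y). \]
This kernel is bounded and has bounded support, so $T:L^p\to L^q$ is bounded. Uniformly in $\varepsilon$ we have $|\partial^\beta K_\varepsilon(z)|\lesssim|z|^{\alpha-n-|\beta|}$. By \eqref{eq:far}, Lemma~\ref{lem:mult} applies to $\varphi=K_\varepsilon(x-y)$ with $E=(3Q)^c$ and $a=C\omega_Q$. It gives $\|\one_{(3Q)^c}T\one_Q\|\lesssim\T$. Exchanging the variables gives $\|\one_QT\one_{(3Q)^c}\|\lesssim\T^*$. By Theorem~\ref{thm:local}, $\|T\|\lesssim\T+\T^*$ uniformly in $N$ and $\varepsilon$. For fixed admissible $\vf$ and $\vg$, take $N$ large and let $\varepsilon\to0$ by dominated convergence.

For the lower bound it is enough, by symmetry, to estimate $\T$. Fix $Q$. By \eqref{eq:far}, Lemma~\ref{lem:mult} applies to $\varphi=\omega_Q(x)|x-y|^{n-\alpha}$ with $E=(3Q)^c$ and $a$ constant. Hence
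\[ \|\one_{(3Q)^c}(x)\omega_Q(x)\Phi\one_Q(y)\|_{p\to q}\lesssim\|\Phi_\alpha\|_{p\to q}. \]

It remains to treat $x\in3Q$, where $\omega_Q(x)\le\ell(Q)^{\alpha-n}$. Choose $\eta\in C_c^\infty(\rn\setminus\{0\})$ with $\sum_{j\ge0}\eta(2^jz)=1$ for $0<|z|\le2\sqrt n$, and let $\psi(z)=|z|^{n-\alpha}\eta(z)$. For $x\in3Q$, $y\in Q$ and $x\ne y$,
\[ \ell(Q)^{\alpha-n}\Phi(x,y)=\sum_{j\ge0}2^{-j(n-\alpha)}\psi\Big(\frac{2^j(x-y)}{\ell(Q)}\Big)\Phi_\alpha(x,y). \]
By Fourier inversion, $\psi(\lambda(x-y))$ is a superposition of the functions $e^{i\xi\cdot x}e^{-i\xi\cdot y}$, with total mass independent of $\lambda$. Multiplying a kernel by one of these functions does not change its norm. Since $\alpha<n$, summing in $j$ gives
\[ \|\one_{3Q}(x)\ell(Q)^{\alpha-n}\Phi\one_Q(y)\|_{p\to q}\lesssim\|\Phi_\alpha\|_{p\to q}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $\Phi$ as in \eqref{eq:Phi}, the kernels in $\T$ and $\T^*$ have the form $U(x)Z(y)$ with $D=md$. Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:rank}.
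\end{proof}

Applying the same two results to the scalar kernel $|\Phi|_\op$ shows that cancellation plays no role.

\begin{cor}
In the setting of Theorem~\ref{thm:two}, the norm of $[I_\alpha,(\mathbf A,\mathbf B)]$ is comparable to $\big\||x-y|^{\alpha-n}|\Phi|_\op\big\|_{p\to q}$. In particular, the upper bound in Theorem~\ref{thm:two} holds with $I_\alpha$ replaced by any integral operator whose scalar kernel is bounded in modulus by $|x-y|^{\alpha-n}$.
\end{cor}

We can also separate the bumps in the case $r=1$, $\alpha>0$ of~\cite[Theorem~4.1]{CLM}, where both Orlicz norms appear in one condition. For $I_\alpha$ and scalar weights this is due to Cruz-Uribe and Moen~\cite{CM}.

Write $\|\cdot\|_{\Theta,Q}$ for the normalized Orlicz norm on $Q$, and $\bar\Theta$ for the associate of the Young function $\Theta$. Recall that $\Theta\in\mathcal B_{p,q}$ means $\int_1^\infty\Theta(\tau)^{q/p}\tau^{-q-1}\,d\tau<\infty$. In that case, if $\frac\alpha n=\frac1p-\frac1q$, the operator $M_{\alpha,\Theta}f=\sup_Q|Q|^{\alpha/n}\|f\|_{\Theta,Q}\one_Q$ maps $L^p$ to $L^q$ \cite[Theorem~3.3]{CM}.

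\begin{cor}
Let $1<p<q<\infty$, $\frac\alpha n=\frac1p-\frac1q$ and $1\le d\le\infty$. Let $\bar\Theta\in\mathcal B_{p,q}$ and $\bar\Psi\in\mathcal B_{q',p'}$. With the inner norms taken in $y$ and the outer norms in $x$, put
\[ \kappa_1=\sup_Q\big\|\,\||\Phi|_\op\|_{\Theta,Q}\big\|_{L^q(Q,dx/|Q|)},\qquad
\kappa_2=\sup_Q\big\|\,\||\Phi|_\op\|_{L^{p'}(Q,dy/|Q|)}\big\|_{\Psi,Q}. \]
Then $\|[I_\alpha,(\mathbf A,\mathbf B)]\|_{L^p(W)\to L^q(V)}\le C(n,p,q,\Theta,\Psi)(\kappa_1+\kappa_2)$.
\end{cor}

\begin{proof}
Let $Q_j=2^jQ$, $S_0=Q$ and $S_j=Q_j\setminus Q_{j-1}$. Then $\omega_Q\approx|Q_j|^{-\theta}$ on $S_j$. If $\vf$ is supported in $Q$, the generalized H\"older inequality gives
\[ \Big\|\omega_Q\int\Phi(\cdot,y)\vf(y)\,dy\Big\|_q^q
\lesssim\kappa_1^q\sum_j\big(|Q_j|^{\frac1p}\|\vf\|_{\bar\Theta,Q_j}\big)^q
\lesssim\kappa_1^q\sum_j\int_{S_j}(M_{\alpha,\bar\Theta}\vf)^q. \]
Thus $\T\lesssim\kappa_1$. Likewise, if $\vg$ is supported in $Q$, then
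\begin{align*}
\iint|\Phi|_\op\,\omega_Q(y)|\vf(y)||\vg(x)|\,dy\,dx
&\lesssim\kappa_2\sum_j|Q_j|^{\frac1{q'}}\|\vg\|_{\bar\Psi,Q_j}\|\one_{S_j}\vf\|_p\\
&\lesssim\kappa_2\|M_{\alpha,\bar\Psi}\vg\|_{p'}\|\vf\|_p,
\end{align*}
so $\T^*\lesssim\kappa_2$.
\end{proof}

\begin{remark}\label{rem:diag}
Theorems~\ref{thm:two} and~\ref{thm:general} fail for $p=q$, already when $d=1$. Take $n=2$, $\alpha=1$, $\rho=\varepsilon^{-1}\one_{[0,1]\times[0,\varepsilon]}$ and $\Phi(x,y)=\rho(x)^{1/p}\rho(y)^{1/p'}$. Since $\int_Q\rho\le\ell(Q)$, we have $\T+\T^*\lesssim1$. But testing on $\rho^{1/p}$ and $\rho^{1/p'}$ shows that the norm is at least $c\log(1/\varepsilon)$.
\end{remark}

\subsection*{One-weight norm inequalities}
We first prove the upper bounds, and then give one example that shows that both theorems are sharp.

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:one}]
Take $\Phi=W(x)W^{-1}(y)$ and $K=\{W\}_{p,q}$. Here $\theta=1-\frac\alpha n$. Since $\omega_Q\approx|Q|^{-\theta}$ on $Q$, we have $K\lesssim\T$. By Theorem~\ref{thm:general}, the condition $K<\infty$ is necessary.

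Conversely, let $Q_j=2^jQ$ and decompose $\rn$ into the corresponding annuli. By Lemma~\ref{lem:weights}(2),
\begin{align*}
\T&\lesssim\sup_Q\big\|\big(|Q_j|^{-\theta}\N(Q_j,Q)\big)_j\big\|_{\ell^q}\lesssim K^{1+p'/q}=K^{\theta p'},\\
\T^*&\lesssim\sup_Q\big\|\big(|Q_j|^{-\theta}\N(Q,Q_j)\big)_j\big\|_{\ell^{p'}}\lesssim K^{1+q/p'}=K^{\theta q}.
\end{align*}
This proves the case $k=0$.

For $k\ge1$ we use the conjugation method of~\cite{CRW}; see also~\cite{BMMST}. For admissible $\vf,\vg$ of norm one, the function
\[ h(z)=\int\big\langle We^{zb}I_\alpha(e^{-zb}W^{-1}\vf),\vg\big\rangle\,dx \]
is entire, and $h^{(k)}(0)=\int\langle WC_b^k(I_\alpha)W^{-1}\vf,\vg\rangle\,dx$. On the circle
\[ |z|=cK^{-\max\{p',q\}}/\|b\|_{\BMO}, \]
Lemma~\ref{lem:weights}(3) gives $\{e^{\operatorname{Re}(zb)}W\}_{p,q}\le4K$. Hence $|h(z)|\lesssim K^{\theta\max\{p',q\}}$ there, by the case $k=0$. Cauchy's estimate finishes the proof.
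\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:rough}]
Put $\theta_0=\frac1t+\frac1u$. Then $\theta_0=\frac1r-\frac1s-\frac\alpha n<1$, so $1<t'<u<\infty$, and the exponent in \eqref{eq:off} is $-n\theta_0$. In this proof $\N$ is formed with the exponents $(t',u)$, and $K=\{W\}_{t',u}$.

Let $P,P'$ be cubes, and let $E\subset P$ and $F\subset P'$ be at positive distance. Choose an Auerbach basis $\{\vv_i\}$ for the norm $\vv\mapsto\|W\vv\|_{L^u(P)}$, with dual basis $\{\vv_i^*\}$. Then $\|W\vv_i\|_{L^u(P)}=1$ and
\[ \|W^{-1}\vv_i^*\|_{L^t(P')}=\sup_{\|\mathbf h\|_{t'}\le1}\Big|\Big\langle\int_{P'}W^{-1}\mathbf h,\vv_i^*\Big\rangle\Big|\le\N(P,P'). \]
Since $WTW^{-1}\vf=\sum_iT(\langle\vf,W^{-1}\vv_i^*\rangle)\,W\vv_i$, two applications of H\"older's inequality and \eqref{eq:off} give
\begin{equation}\label{eq:transfer}
\|\one_EWTW^{-1}\one_F\|_{p\to q}\le d\,\dist(E,F)^{-n\theta_0}\,\N(P,P').
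\end{equation}

The operator $T_N=\one_{X_N}WTW^{-1}\one_{X_N}$ is bounded. Fix $Q$ and let $Q_j=3^jQ$. For $j\ge2$, the annulus $Q_j\setminus Q_{j-1}$ lies at distance comparable to $\ell(Q_j)$ from $Q$. By \eqref{eq:transfer} and Lemma~\ref{lem:weights}(2),
\begin{align*}
\|\one_{(3Q)^c}T_N\one_Q\|&\lesssim d\,\big\|\big(|Q_j|^{-\theta_0}\N(Q_j,Q)\big)_j\big\|_{\ell^q}\lesssim dK^{1+t/q},\\
\|\one_QT_N\one_{(3Q)^c}\|&\lesssim d\,\big\|\big(|Q_j|^{-\theta_0}\N(Q,Q_j)\big)_j\big\|_{\ell^{p'}}\lesssim dK^{1+u/p'}.
\end{align*}
Theorem~\ref{thm:local} now gives the case $k=0$. For $k\ge1$, repeat the conjugation argument on the circle $|z|=cK^{-\max\{t,u\}}/\|b\|_{\BMO}$.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose that $\alpha>0$ and that $T$ satisfies the convex body bound \cite[(4.1)]{CLM}. Then $T:L^p\to L^q$ is bounded, and $|Tf|$ is dominated by finitely many dyadic sums $\sum_Q|Q|^{\alpha/n}\langle|f|^r\rangle_Q^{1/r}\one_Q$. Only cubes meeting both $E$ and $F$ contribute to $\one_ET(\one_Ff)$. Summing a geometric series gives \eqref{eq:off} with $s=\infty$, up to a constant.

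In this case $u=q$ and $t=r(p/r)'$. The Cordes inequality $|AB|_\op^r\le|A^rB^r|_\op$ for positive matrices gives $\{W\}_{t',q}^r\le[W^r]_{\A_{p/r,q/r}}$. Therefore, in the exponent of~\cite[Theorem~4.9]{CLM}, we may replace
\[ \min\Big\{\frac{(p/r)'}q+\frac q{rq'},\ \frac{(p/r)'}p+\frac q{rp'}\Big\}
\quad\text{by}\quad\max\Big\{\frac{(p/r)'}q,\ \frac q{rp'}\Big\}, \]
which is strictly smaller.
\end{remark}

\begin{proof}[Proof of sharpness in Theorems~\ref{thm:one} and~\ref{thm:rough}]
It suffices to consider scalar weights. Passing to adjoints replaces $(r,p,q,s)$ by $(s',q',p',r')$ and $w$ by $w^{-1}$, and so exchanges $t$ and $u$. It is thus enough to attain the exponent $1+\frac tq+k\max\{t,u\}$.

Let $K$ be large, $\delta=K^{-t}$ and $\sigma=K^{-u}$. For $j\ge2$, let $B_j$ be the ball with center $x_j=2^je_1$ and radius $r_j=2^j\sigma^{1/n}$. Define
\[ h(x)=\sum_j\log^+\frac{r_j}{|x-x_j|},\qquad w(x)=|x|^{(n-\delta)/t}e^{(n-\sigma)h(x)/u}. \]
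In polar coordinates, for each fixed $a\ge0$,
\begin{equation}\label{eq:bump}
\int_{B_j}h^ae^{(n-\sigma)h}\,dx\approx r_j^n\sigma^{-a-1}=2^{jn}\sigma^{-a}.
\end{equation}

We claim that $\{w\}_{t',u}\lesssim K$ and $\|h\|_{\BMO}\lesssim1$. If $\operatorname{diam}Q\le\frac1{10}\dist(Q,0)$, then $|x|$ is essentially constant on $Q$, and $Q$ meets at most one $B_j$. For such cubes both claims hold because $\max\{1,|x|^{\sigma-n}\}$ has $A_1$ constant $O(1/\sigma)$ and $\log^+(1/|x|)\in\BMO$. Any other cube lies in a ball $B(0,\rho)$ with $\rho\approx\ell(Q)$. By \eqref{eq:bump}, $e^{(n-\sigma)h}$ and $h$ have bounded averages on this ball. Hence
\[ \langle w^u\rangle_Q^{1/u}\lesssim\rho^{(n-\delta)/t},\qquad\langle w^{-t}\rangle_Q^{1/t}\lesssim K\rho^{-(n-\delta)/t}, \]
and the claim follows.

Let $a\in\{0,k\}$. Using the case of equality in H\"older's inequality, choose $\psi\ge0$ supported in $B(0,1)$ and $\phi_j\ge0$ supported in $B_j$ such that $\|\psi\|_{r'}=\|\phi_j\|_s=1$ and
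\begin{gather*}
\|w^{-1}\psi\|_{p'}=\|w^{-1}\|_{L^t(B(0,1))}\approx K,\\
\|wh^a\phi_j\|_q=\|wh^a\|_{L^u(B_j)}\approx2^{jn\theta_0}2^{-j\delta/t}K^{au}.
\end{gather*}
Put $\phi=\sum_j2^{-jn\theta_0}\phi_j$ and $Tf=\phi\int f\psi$. Since $\|\phi_j\|_q\lesssim2^{jn/u}$, the operator $T:L^p\to L^q$ is bounded. If $F$ meets $B(0,1)$ and $E$ meets $B_j$, then $\dist(E,F)\lesssim2^j$. So \eqref{eq:off} holds up to a constant independent of $K$.

For $b=h$ and $a=k$ we have $C_b^k(T)f=h^k\phi\int f\psi$. Its weighted norm is comparable to
\[ K^{1+ku}\Big(\sum_j2^{-j\delta q/t}\Big)^{1/q}\approx K^{1+ku+t/q}. \]
For $b=\log|x|$ and $a=0$ we have $b(x)-b(y)\gtrsim j$ on $B_j\times B(0,1)$. The weighted norm is then at least a multiple of
\[ K\Big(\sum_jj^{kq}2^{-j\delta q/t}\Big)^{1/q}\approx K^{1+kt+t/q}. \]
This proves that $\beta$ is optimal.

Finally, if $r=1$ and $s=\infty$, we may take $\psi=\one_{B(0,1)}$ and $\phi_j=\one_{B_j}$. Then $\phi(x)\psi(y)\approx|x-y|^{\alpha-n}$ on $\bigcup_jB_j\times B(0,1)$, where $b(x)-b(y)\ge0$. So the same lower bounds hold for $I_\alpha$, and here $\beta=(k+\theta)\max\{p',q\}$.
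\end{proof}

\section{Matrix-weighted Sobolev inequalities}\label{section:sobolev}

In this section we show that, under a differential constraint, only one of the two tail conditions is needed. Let $L(D)=\sum_{|\beta|=l}L_\beta\partial^\beta$, where the $L_\beta$ are constant matrices with $M$ columns. Following Van Schaftingen~\cite{VS}, we call $L(D)$ \emph{cocanceling} if $\bigcap_{\xi\ne0}\ker L(\xi)=\{0\}$. The divergence is an example, and so is the curl when $n\ge2$.

We consider fields $\vF=(\vF_1,\dots,\vF_M)$ with $\C^d$-valued components. The matrices $L_\beta$ act on the index, and the weights act on each component. Define
\[ \Ss\coloneqq\sup_Q\big\|\big(|2^jQ|^{\frac\alpha n-1}\N(Q,2^jQ)\big)_{j\ge0}\big\|_{\ell^{p'}}. \]
When $p=1$ this is just the local quantity $\sup_Q|Q|^{\frac\alpha n-1}\N(Q,Q)$.

\begin{theorem}\label{thm:cocancel}
Let $0<\alpha<n$, $1\le p<q<\infty$ and $1\le d\le\infty$. Let $L(D)$ be cocanceling, and let $\Omega\in C^\infty(\rn\setminus\{0\})$ be homogeneous of degree $\alpha-n$. Suppose that $\int|\vF(y)|(1+|y|)^{\alpha-n}\,dy<\infty$ and that $L(D)\vF=0$ in the sense of distributions. Then for all matrix weights $V,W$,
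\[ \|V(\Omega*\vF)\|_q\le C(n,\alpha,p,q,L,\Omega)\,\Ss\,\|W\vF\|_p. \]
If $V=W$ and $\frac1p-\frac1q=\frac\alpha n$, then $\Ss\lesssim\{W\}_{p,q}^{(1-\frac\alpha n)q}$.
\end{theorem}

For $p=1$ and no weights, this is the estimate of Bourgain--Brezis and Van Schaftingen~\cite{BB,VS}; see also~\cite{SSV}. Trace and power-weighted versions appear in~\cite{GRV,DP}, and related weighted questions are raised in~\cite{BMOPR,GLN}. With $d=p=1$, $q=\frac n{n-\alpha}$, $V=w^{1/q}$ and $W=(\mathcal Mw)^{1/q}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator, we have $\Ss\le1$. The theorem then gives
\[ \Big(\int|I_\alpha\vF|^qw\,dx\Big)^{1/q}\lesssim\int|\vF|\,(\mathcal Mw)^{1/q}\,dx. \]

The proof uses dyadic lattices in the sense of~\cite{LN}, in which every compact set lies in some cube. By the three lattice theorem \cite[Theorem~3.1]{LN}, the triples of the cubes of one lattice form a union of $3^n$ lattices. The test function in Step~1 comes from Bousquet and Van Schaftingen~\cite{BVS}. Step~3 is a form of the chain packing of~\cite{YYZ}, whose authors credit an idea of Lerner.

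\begin{proof}
The last assertion is Lemma~\ref{lem:weights}(2). For the first, assume $\Ss<\infty$. Let $\vg$ be admissible with $M$ components, normalize $\|W\vF\|_p=\|\vg\|_{q'}=1$, and put $\vG=V\vg$. For a cube $R$ define
\[ \Lambda_R(\vF,\vG)\coloneqq|R|^{\frac\alpha n-1}\sum_{i,i'}\sup_{|a|,|b|\le1}\Big|\Big\langle\int_Ra\vF_i,\int_Rb\vG_{i'}\Big\rangle\Big|, \]
where $a,b$ are scalar functions. This form is subadditive in each argument, and $\Lambda_R(h\vF,\vG)\le\|h\|_\infty\Lambda_R(\vF,\vG)$ for scalar $h$. For a cube $P\subset R$ and any locally integrable $\vF$, truncation and the definition of $\N$ give
\begin{equation}\label{eq:LamN}
\Lambda_R(\vF,\one_PV\vg)\le M^2|R|^{\frac\alpha n-1}\N(P,R)\|W\vF\|_p\|\vg\|_{q'}.
\end{equation}
We also write $\Lambda_R^z(\vF,\vG)\coloneqq\Lambda_R\big(\ell(R)^{-1}|\cdot-z|\,\vF,\vG\big)$.

\medskip

\emph{Step 1: the kernel can be made to vanish at a chosen point.}
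Cocancellation implies $\bigcap_\beta\ker L_\beta=\{0\}$, so there are matrices $J_\beta$ with $\sum_\beta J_\beta L_\beta=I$. Let $\chi\in C_c^\infty(B(0,\frac12))$ equal $1$ near the origin, and set
\[ \Pi(y)=\chi(y)\sum_{|\beta|=l}J_\beta\frac{y^\beta}{\beta!},\qquad\Gamma=\sum_{|\beta|=l}(\partial^\beta\Pi)L_\beta. \]
Then $\Gamma(0)=I$. Since $L(D)\vF=0$, we have $\int\Gamma((y-z)/\lambda)\vF(y)\,dy=0$ for all $z\in\rn$ and $\lambda>0$.

By a dyadic partition of unity, $\Omega=\sum_{j\in\Z}\Omega_j$, where $\Omega_j=2^{j(\alpha-n)}\Omega_0(2^{-j}\cdot)$, $\Omega_0\in C_c^\infty(B(0,\frac12))$ and $\sum_j|\Omega_j|=|\Omega|$. For every $z$ we then have $\Omega_j*\vF(x)=\int\varphi(x,y)\vF(y)\,dy$, with
\[ \varphi(x,y)=\Omega_j(x-y)I-\Omega_j(x-z)\Gamma(2^{-j}(y-z)). \]
This kernel vanishes when $|x-y|\ge2^j$, and also when $y=z$. By the mean value theorem in $y$,
\[ |\partial_x^\beta\varphi(x,y)|\lesssim2^{j(\alpha-n-|\beta|)}\,2^{-j}|y-z|. \]
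Let $\ell(Q)=2^j$, and apply Lemma~\ref{lem:mult} to each entry of $\varphi$ with the variables exchanged. We obtain
\[ \Big|\int_Q\langle\Omega_j*\vF,\vG\rangle\,dx\Big|\lesssim\inf_{z\in3Q}\Lambda_{3Q}^z(\vF,\vG). \]
Our integrability assumption gives $I_\alpha|\vF|\in L^1_{\mathrm{loc}}$, so we may sum over all $Q$ in a lattice whose side lengths are powers of $2$. By the three lattice theorem, it remains to show that for every lattice $\D$ and every finite $\mathcal F\subset\D$,
\begin{equation}\label{eq:goal}
\sum_{R\in\mathcal F}\inf_{z\in R}\Lambda_R^z(\vF,\vG)\lesssim\Ss.
\end{equation}
The constraint on $\vF$ will not be used again.

\medskip

\emph{Step 2: one chain.}
Fix $z$. Let $R_j$, $j\in\Z$, be the cubes of $\D$ containing $z$, indexed so that $\ell(R_{j+1})=2\ell(R_j)$. Put $E_j=R_j\setminus R_{j-1}$. For a finite set $J\subset\Z$, let $C_J$ be the best constant in
\begin{equation}\label{eq:CJ}
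\sum_{j\in J}\Lambda_{R_j}(\vF^j,V\vg)\le C_J\Big(\sum_{j\in J}\|W\vF^j\|_p^p\Big)^{1/p}\|\vg\|_{q'},
\end{equation}
over all locally integrable $\vF^j$ and admissible $\vg$. It is finite by \eqref{eq:LamN}. We claim that $C_J\lesssim\Ss$.

Normalize both norms on the right of \eqref{eq:CJ} to be $1$, and set $\vF^j=0$ for $j\notin J$. The numbers
\[ \mu_j=\frac1\gamma\Big(\frac{\|W\vF^j\|_p^p}p+\frac{\|\one_{E_j}\vg\|_{q'}^{q'}}{q'}\Big) \]
sum to $1$. Choose $c\in\Z$ with $\sum_{j<c}\mu_j\le\frac12$ and $\sum_{j>c}\mu_j\le\frac12$. The left side of \eqref{eq:CJ} is at most
\[ \sum_{j<c}\Lambda_{R_j}(\vF^j,\one_{R_{c-1}}V\vg)+\sum_{j>c}\Lambda_{R_j}(\vF^j,\one_{\rn\setminus R_c}V\vg)+\sum_{j\ge c}\Lambda_{R_j}(\vF^j,\one_{R_c}V\vg). \]
By \eqref{eq:CJ} and \eqref{eq:amgm}, each of the first two sums is at most $2^{-\gamma}C_J$. Since $R_j\subset2^{j-c+1}R_c$, the third is at most $C\Ss$ by \eqref{eq:LamN} and H\"older's inequality. Thus $C_J\le2^{1-\gamma}C_J+C\Ss$, which proves the claim.

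On $E_{j-i}$ we have $|y-z|\le\sqrt n\,2^{-i}\ell(R_j)$. Therefore
\[ \Lambda^z_{R_j}(\vF,\vG)\le\sqrt n\sum_{i\ge0}2^{-i}\Lambda_{R_j}(\one_{E_{j-i}}\vF,\vG). \]
Let $P\in\D$ contain $z$. For each $i$, apply \eqref{eq:CJ} to $\vF^j=\one_{P\cap E_{j-i}}\vF$ and $\one_P\vg$. The sets $E_{j-i}$ are disjoint as $j$ varies, so summing in $i$ gives
\begin{equation}\label{eq:chain}
\sum_{\substack{R\in\D\\ z\in R\subset P}}\Lambda_R^z(\vF,\vG)\lesssim\Ss\,\|\one_PW\vF\|_p\|\one_P\vg\|_{q'}.
\end{equation}

\medskip

\emph{Step 3: summing the chains.}
Define $\mu$ by \eqref{eq:mu} with $\vf=W\vF$. Cubes with $\mu(R)=0$ contribute nothing to \eqref{eq:goal}. For $i\ge0$, let
\[ \mathcal F_i=\{R\in\mathcal F:2^{-i-1}<\mu(R)\le2^{-i}\}. \]
The maximal cubes of $\mathcal F_i$ are disjoint, so there are at most $2^{i+1}$ of them. A maximal cube $P$ cannot contain two disjoint members of $\mathcal F_i$, because $\mu(P)\le2^{-i}$. Hence the members of $\mathcal F_i$ inside $P$ are nested and have a common point $z$. By \eqref{eq:chain} and \eqref{eq:amgm}, their contribution is at most $C\Ss\,2^{-i\gamma}$. Since $\gamma>1$, the series $\sum_i2^{i+1}2^{-i\gamma}$ converges, and \eqref{eq:goal} follows.
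\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
Let $\vF=D^\alpha\vf$, with columns $\vF_1,\dots,\vF_n$. This field is a gradient, so it is curl-free, and $|\vF(y)|\lesssim_{\vf}(1+|y|)^{-n-\alpha}$. We use the representation formula
\[ \vf=c(n,\alpha)\sum_{j=1}^n\frac{x_j}{|x|^{n-\alpha+1}}*\vF_j. \]
It is classical for $\alpha=1$, and for $\alpha<1$ it is~\cite[Proposition~15.8]{Ponce} applied to each coordinate of $\vf$. Theorem~\ref{thm:cocancel}, used for each of the $n$ kernels, gives the inequality.

For sharpness, let $\delta>0$ be small and $w=|x|^{(\delta-n)/q}$. Then $\{w\}_{p,q}\lesssim[w^q]_{A_1}^{1/q}\lesssim\delta^{-1/q}$. Fix a nonnegative $\phi\in C_c^\infty$ that equals $1$ on $B(0,1)$, and set
\[ f(x)=\sum_{j=0}^J\phi(2^jx),\qquad J=\lceil1/\delta\rceil. \]
Since $f\ge J$ on $B(0,2^{-J})$, we have $\|wf\|_q\gtrsim\delta^{-1-1/q}$. On the other hand,
\[ |D^\alpha f(x)|\lesssim\sum_{j\ge0}2^{j\alpha}(1+2^j|x|)^{-n-\alpha}\lesssim\min\{|x|^{-\alpha},|x|^{-n-\alpha}\}. \]
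As $w^p=|x|^{\alpha p-n+\delta p/q}$, this gives $\|wD^\alpha f\|_p\lesssim\delta^{-1/p}$. The ratio of the two norms is at least a multiple of $\delta^{-\theta}=(\delta^{-1/q})^{(1-\frac\alpha n)q}$, so the exponent cannot be lowered.
\end{proof}

\end{document}
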